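# The price of myopia in the long run

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an investor with power utility, this paper finds the largest factor by which intertemporal hedging can raise the equivalent safe rate of the myopic portfolio. The factor is an explicit function of risk aversion, correlation, and a Lipschitz constant that measures predictability. It does not depend on the horizon, the dimension, or any Markov structure, and the Kim–Omberg model is extremal. A second sharp inequality bounds the hedging demand itself.

For risk aversion $\gamma>1$, the myopic portfolio earns at least $1/\gamma$ of the optimal rate in every Itô market with nonnegative interest. In diffusion models, a sequence of linear equations removes the remaining loss geometrically, with no ergodicity or growth conditions. If one-way functions exist, however, no rule of polynomial size guarantees a larger fraction of the optimal rate than the myopic one.

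## Introduction

Merton (1971) splits an optimal portfolio into a myopic term and an intertemporal hedge. The first is explicit in every model. The second is rarely known, and much of dynamic portfolio theory is an effort to compute it. How much that effort can gain has been studied one model at a time, with mixed answers. Campbell and Viceira (1999) find large gains, whereas Eccles and Lee (2026) find a few percent. Duality gives numerical bounds in a specified model [Haugh, Kogan and Wang (2006)], and expansions apply near a solvable one [Larsen, Mostovyi and Žitković (2018)].

Guasoni and Robertson (2012) simplify the hedge by sending the horizon to infinity. Their method requires a solution of a quasilinear equation, a tightness property and a further bound, without which the candidate portfolio may have utility $-\infty$. The convergence results of Robertson and Xing (2015) likewise rest on Lyapunov conditions. From two solvable models, Guasoni and Robertson infer that hedging becomes large when risk aversion, correlation and the sensitivity of risk premia are all high.

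This paper turns that observation into sharp general inequalities. Let $q=1-1/\gamma$, let $\rho_*$ bound the correlation between returns and state shocks, and let $\ell$ bound the response of investment opportunities to these shocks. For constant correlation and zero interest, the hedge is at most the fraction $x=|q|\rho_*\ell$ of the optimal portfolio, in mean square (Theorem 3). In general, its value satisfies
$$\frac{\text{optimal rate}}{\text{myopic rate}}\le 1+\frac{x^2}{1-2x+q\ell^2}$$
whenever $x<1$ and the denominator is positive. For $\gamma>1$, the ratio never exceeds $1/(1-q\rho_*^2)\le\gamma$, whatever $\ell$ is. Theorem 2 identifies the best constant for all parameter values.

Two further results concern the part of the optimum that myopia misses. Theorem 4 recovers it, to any accuracy, with time-homogeneous portfolios obtained from linear equations. Theorem 6 shows, under a standard cryptographic hypothesis, that efficient rules cannot in general recover any fixed fraction of it. Thus $1-q\rho_*^2$ is the exact approximation threshold of long-run portfolio choice, and Merton's myopic formula attains it.

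Several ingredients come from earlier work. The exponent $1/(1-q\rho_*^2)$ is the distortion power of Zariphopoulou (2001). Lemma 8 extends Hölder-type estimates of Tehranchi (2004) and, for exponential utility, of Frei and Schweizer (2008). The bound without $\ell$ is a short consequence of such an estimate, although it does not seem to have been recorded. Lemma 9 is Herbst's argument for squares of Lipschitz functions, as in Aida, Masuda and Shigekawa (1994). Bartl and Tangpi (2020) apply related inequalities to the concentration of optimal portfolios.

Nearly optimal long-run portfolios for linear models appear in Fleming and Sheu (2002), and Huh, Kim and Jeong (2026) prove convergence of policy iteration at a finite horizon. Computationally limited traders appear in Hasanhodzic, Lo and Viola (2011). The device of revealing a seed after its image comes from next-bit pseudoentropy [Haitner, Reingold and Vadhan (2013)].

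Section 1 sets up the model, Section 2 states the results, Section 3 draws consequences, and Section 4 treats examples, including the extremal one. Section 5 concludes, and the appendices contain the proofs.

## 1. Model

### 1.1. Market

Let $W$ be a $k$-dimensional Brownian motion in a filtration $\mathbb G$. Let $B$ be an $n$-dimensional Brownian motion independent of $\mathcal G_\infty$. The investor observes the augmented filtration $\mathbb F$ generated by $\mathbb G$ and $B$. The safe rate is $r$, and excess returns follow
$$dR_t=\sigma_t(\theta_t\,dt+dZ_t),\qquad dZ_t=\rho_t\,dW_t+\bar\rho_t\,dB_t,\qquad \bar\rho=(I-\rho\rho')^{1/2},$$
with $\sigma$ invertible. Throughout, $r,\theta,\rho$ are $\mathbb G$-progressive, $r+|\theta|^2$ is locally integrable, and
$$r_t\ge0,\qquad \|\rho_t\|\le\rho_*\in(0,1]$$
in operator norm. If interest has a different lower bound, all rates below are measured in excess of that bound.

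The model includes the diffusions of Guasoni and Robertson with interest bounded below. Taking $W=Z$ and $\rho_*=1$ gives a general Itô market.

### 1.2. Trading strategies and preferences

A portfolio is described by its risk exposures $\pi$, equal to $\sigma'$ times the proportions of wealth. Any $\mathbb F$-progressive, locally square integrable $\pi$ is allowed. Wealth satisfies
$$dX^\pi_t/X^\pi_t=r_t\,dt+\pi_t'(\theta_t\,dt+dZ_t),\qquad X_0^\pi=1.$$
Utility is $X^p/p$, with $p<1$ and $p\ne0$. Set
$$\gamma=1-p,\qquad q=-p/\gamma,\qquad \kappa=q\rho_*^2,\qquad \delta=1/(1-\kappa).$$
The *equivalent safe rate* of $\pi$ at horizon $T$ is
$$c_T(\pi)=\frac1{pT}\log E[(X_T^\pi)^p].$$
Write $c_T^*=\sup_\pi c_T(\pi)$. The *myopic portfolio* is $\pi^m=\theta/\gamma$, and its rate is $c_T^m$.

### 1.3. Predictability

Let $|\cdot|_T$ denote the norm of $L^2[0,T]$.

**Definition 1.** A process $U=U(W)$, given by a progressive functional of the path of $W$, has *gain* at most $\ell$ if
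$$|U(w)|_T<\infty,\qquad \Big|U\Big(w+\int_0^\cdot h\,dt\Big)-U(w)\Big|_T\le\ell\,|h|_T$$
for all $T$, all $h\in L^2_{\rm loc}$, and all $w$ in a set of full Wiener measure that is invariant under these shifts.

The market has *predictability* at most $\ell<\infty$ if $W$ generates $\mathbb G$, the process $(\theta,\sqrt{2\gamma r})$ has gain at most $\ell$, and $\rho'\theta$ has gain at most $\rho_*\ell$. The value $\ell=\infty$ imposes no condition.

The condition on $\rho'\theta$ is automatic for constant $\rho$. For an Ornstein–Uhlenbeck Sharpe ratio, $\ell$ is its volatility divided by its speed of mean reversion.

## 2. Long-run analysis

### 2.1. Main results

Set $x=|q|\rho_*\ell$ and $\Theta=1-2x+q\ell^2$, and define
$$\Gamma=\begin{cases}1+x^2/\Theta,& x<1\text{ and }\Theta>0,\\ \delta,& p<0\text{ and }x\ge1,\\ \infty,&\text{otherwise.}\end{cases}$$
For $p<0$ and $\ell<\infty$ one has $\Theta\ge(1-x)^2$, and $\Gamma\to\delta\le\gamma$ as $x\uparrow1$. The last case occurs only for $p>0$.

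**Theorem 2.** *If $\Gamma<\infty$, then in every market with predictability at most $\ell\in[0,\infty]$,*
$$c_T^*\le\Gamma\,c_T^m\qquad\text{for all }T>0.\tag{1}$$
*In particular, for $p<0$ every market satisfies*
$$c_T^m\ge(1-q\rho_*^2)\,c_T^*\ge c_T^*/\gamma.\tag{2}$$
*For $p>0$ and $\Gamma<\infty$, the value is finite, and*
$$c_T^*\le\frac1{\Theta T}\,E\int_0^T\Big(r+\frac{|\theta|^2}{2\gamma}\Big)dt.\tag{3}$$
*For all $p,\rho_*,\ell$, no constant smaller than $\Gamma$ is valid in (1), even in the limit $T\to\infty$ and among linear models with one asset and one state.*

The next result bounds the hedge itself. Given an optimal portfolio $\pi^*$ for horizon $T$, let $\hat P$ have density proportional to $(X_T^{\pi^*})^p$. This is the finite-horizon version of the myopic probability of Guasoni and Robertson. Write $\|\pi\|^2=\hat E\int_0^T|\pi|^2dt$.

**Theorem 3.** *Let $r=0$, let $\rho$ be a constant matrix, and let predictability be at most $\ell<\infty$. If $p>0$, assume $\Theta>0$. Then any optimal portfolio has finite norm and satisfies*
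$$\|\pi^*-\pi^m\|\le|q|\,\rho_*\,\ell\;\|\pi^*\|.\tag{4}$$
*The constant is the best possible whenever it is less than one.*

### 2.2. Long-run portfolios from linear equations

Let $p<0$, and let $r,\theta,\rho$ be functions of a diffusion
$$dY_t=b(Y_t)\,dt+a(Y_t)\,dW_t$$
that does not leave an open connected set $\mathcal O\subseteq\mathbb R^k$, from any starting point. Assume that all coefficients are locally Hölder and that $aa'$ is positive definite.

Fix $Y_0=y_0$ and suppose that $c^*=\liminf_{T\to\infty}c_T^*$ is finite. Fix $\varepsilon\in(0,1)$. Starting from $\phi_0=1$ and $c_0=0$, define
$$\begin{aligned}
\pi_j&=(\theta+\rho a'\nabla\log\phi_j)/\gamma,\\
u_j(t,y)&=E^y\big[(X_t^{\pi_j})^p\phi_j(Y_t)^\kappa\big],\\
c_{j+1}&=(1-\varepsilon)\liminf_{t\to\infty}\frac1{pt}\log u_j(t,y_0),\\
\phi_{j+1}(y)&=\phi_j(y)^\kappa+|p|c_{j+1}\int_0^\infty e^{|p|c_{j+1}t}u_j(t,y)\,dt.
\end{aligned}\tag{5}$$
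The last term is omitted if $c_{j+1}=0$. The portfolio $\pi_0$ is myopic, and each integral solves a linear elliptic equation.

**Theorem 4.** *The recursion is well defined, with $\phi_j\in C^2(\mathcal O)$ and $\phi_j\ge1$. For all $j$ and $T$,*
$$c_T(\pi_j)\ge(1-\kappa)c_T^*+\kappa c_j-\frac{\kappa\log\phi_j(y_0)}{|p|T},\qquad c_j\ge(1-\kappa^j-\delta\varepsilon)c^*.$$
*Consequently,*
$$\liminf_{T\to\infty}c_T(\pi_j)\ge\big(1-(q\rho_*^2)^{j+1}-\delta\varepsilon\big)c^*.$$

The number of equations needed for a given relative accuracy depends on the model only through $q\rho_*^2$. The theorem also covers Proposition 25 of Guasoni and Robertson, where their candidate fails to be long-run optimal.

### 2.3. The limits of tractability

Linear equations in many variables can still be hard to solve. The last result shows that this obstacle affects every method.

**Definition 5.** A portfolio $\pi(t,Y_t)$ has *size* at most $M$ if, for each $t$, there are an integer $0\le d\le M$ and a Boolean circuit with at most $M$ gates with the following property. Given the coordinates of $y\in[-1,1]^k$, rounded down to multiples of $2^{-d}$, the circuit returns each coordinate of $\pi(t,y)$ with error at most one.

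The circuit may depend arbitrarily on the model, the date and the horizon, and the cost of finding it is ignored. Polynomial size includes, for example, ReLU networks with polynomially many weights of polynomial bit length.

**Theorem 6.** *Suppose that there are one-way functions secure against circuits of polynomial size. Fix $p<0$ and $\rho_*\in(0,1]$. There is a sequence of markets, indexed by $N$, such that:*

*(i) the state is a stable, nondegenerate Ornstein–Uhlenbeck process of dimension polynomial in $N$, interest is zero, and $\sigma$ and $\rho$ are constant, with $\|\rho\|=\rho_*$;*

*(ii) $\theta$ is a $C^2$ function of the state, computable in polynomial time, with supremum and Lipschitz constant polynomial in $N$;*

*(iii) for every sufficiently large integer $m$,*
$$\lim_{N\to\infty}\ \sup\Big\{\frac{c_T(\pi)}{c_T^*}:\ T\ge N^3,\ \pi\text{ of size at most }N^m\Big\}=1-q\rho_*^2.$$

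These markets are built as worst cases, and the theorem makes no claim under a fixed bound on predictability. The cryptographic hypothesis is not used elsewhere.

## 3. Implications and ramifications

### 3.1. Risk premia

The dual counterpart of myopia is to assign no premium to unhedgeable risk. This gives the minimal discount factor $M=e^{-\int r\,dt}\,\mathcal E(-\int\theta'dZ)$ and the dual bound $d_T=\frac{\gamma}{pT}\log E[M_T^q]$. For $p<0$, Appendix A shows that
$$c_T^m\le c_T^*\le d_T\le\gamma\,c_T^m.\tag{6}$$
Thus the two explicit policies solve the investment and pricing problems within a factor $\gamma$, at all horizons.

### 3.2. New securities

Adding assets with zero alpha relative to the existing ones leaves myopic wealth unchanged. By (2), for $\gamma>1$ any collection of such assets multiplies the optimal rate by at most $\gamma$, even if it completes the market.

### 3.3. Discrete time and constraints

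The factor $\gamma$ does not rely on continuous prices. Consider discrete time, $p<0$, gross safe returns of at least one, and convex constraints on proportions that allow the safe asset. Suppose that the one-period problems have optimal gross returns $A_t>0$, with wealth $X_T=\prod A_t$. Then $m_t=E_{t-1}[A_t^p]\le1$.

The first-order conditions show that $M_T=X_T^{p-1}/\prod m_t$ satisfies $E[\tilde X_TM_T]\le1$ for every feasible wealth $\tilde X$. Since $M_T^q\ge X_T^p$, Hölder's inequality gives
$$E[\tilde X_T^p]\ge E[M_T^q]^\gamma\ge E[X_T^p]^\gamma.$$
Hence $c_T^*\le\gamma c_T^m$ for arbitrary return distributions.

## 4. Applications

### 4.1. Linear diffusion

Take $n=k=1$, $r=0$, $\rho=\rho_*$, and
$$\theta_t=\theta_0-\operatorname{sgn}(q)\,\ell\,b\,Y_t,\qquad dY_t=-bY_t\,dt+dW_t,\qquad Y_0=0,\tag{7}$$
with $b>0$ and $\theta_0\ne0$. This is the model of Kim and Omberg (1996). By Young's convolution inequality, its predictability is at most $\ell$.

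**Proposition 7.** *Let $0<x<1$ and $\Theta>0$. In model (7), as $T\to\infty$ and then $b\downarrow0$,*
$$c_T^*/c_T^m\to1+x^2/\Theta,\qquad \|\pi^*-\pi^m\|/\|\pi^*\|\to x.$$

A single persistent linear predictor therefore makes hedging as valuable as it can be. At given $\rho_*$ and $\ell$, nonlinearity, further factors and memory cannot raise the bound.

#### 4.1.1. Calibration

The dividend-yield calibration used by Guasoni and Robertson has $\rho_*=0.935$ and $\ell=0.836$. The following bounds then hold in every model with these two values, at every horizon.

| $\gamma$ | Hedging share $x$ in (4) | Ratio $\Gamma$ in (1) | Ratio $\delta$, for any $\ell$ |
|---|---|---|---|
| 2 | 0.39 | 1.27 | 1.78 |
| 5 | 0.63 | 2.27 | 3.33 |
| 10 | 0.70 | 3.23 | 4.69 |

### 4.2. Nonlinear and non-Markov states

Let $dY=b(Y)dt+a\,dW$ on $\mathbb R^k$, with $a$ constant, $b$ locally Lipschitz, and $(b(y)-b(\tilde y))'(y-\tilde y)\le-\lambda|y-\tilde y|^2$ for some $\lambda>0$. A shift $h$ changes $Y$ by a path $\Delta$ with $\lambda|\Delta|_T^2\le\|a\|\,|\Delta|_T|h|_T$. Hence $Y$ has gain at most $\|a\|/\lambda$.

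By Plancherel's theorem, a moving average $\int_0^tK(t-s)dW_s$ with $K\in L^1\cap L^2$ has gain at most the supremum norm of the Fourier transform of $K$. This class includes mean-reverting rough factors. With constant correlation, Theorems 2 and 3 apply when $(\theta,\sqrt r)$ is a Lipschitz function of either type of state ($r=0$ for Theorem 3).

## 5. Conclusion

Risk aversion, correlation and predictability determine how large and how valuable intertemporal hedging can be, and the simplest linear model reaches the limits. For investors more risk averse than logarithmic, myopia secures a fixed share of the optimal rate. Linear equations recover the rest in diffusion models, but if one-way functions exist, no efficient rule improves that share across all markets.

## Appendix A: Proofs of Sections 2.1, 2.2 and 3.1

For $z\in\mathbb R^k$, define
$$H(\pi,z)=\tfrac12|z|^2+p\big(r+\pi'(\theta+\rho z)-\tfrac\gamma2|\pi|^2\big),\qquad H(z)=\tfrac12|z|^2+pr-\tfrac q2|\theta+\rho z|^2.$$
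Completing the square gives
$$H(\pi,z)=H(z)-\tfrac{p\gamma}2\big|\pi-(\theta+\rho z)/\gamma\big|^2.\tag{8}$$
The proofs also use the identity
$$E\log\mathcal E(J)_T=-\tfrac12E\langle J\rangle_T\tag{9}$$
for continuous local martingales $J$ starting at zero. When $E\langle J\rangle_T=\infty$, it follows from $\log\mathcal E(J)\le2\mathcal E(J/2)-\langle J\rangle/4$.

**Lemma 8.** *Let $z$ be $\mathbb G$-progressive and locally square integrable, and set*
$$\bar\pi=\frac{\theta+\rho z}\gamma,\qquad V=\int_0^\cdot z'dW-\int_0^\cdot H(z)\,dt,\qquad D=\mathcal E\Big(\int(z+p\rho'\bar\pi)'dW\Big).$$
*Then $E[(X_T^{\bar\pi})^p\mid\mathcal G_\infty]=D_Te^{-V_T}$, and*
$$c_T^*\le\frac\delta{pT}\log E\big[D_Te^{-V_T/\delta}\big]=\frac\delta{pT}\log E\big[(X_T^{\bar\pi})^pe^{\kappa V_T}\big].\tag{10}$$
*Equality holds if $\rho'\rho=\rho_*^2I$, $W$ generates $\mathbb G$, and the expectation is finite.*

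*Proof.* Itô's formula gives
$$\hat D:=(X^{\bar\pi})^pe^V=D\,\mathcal E\Big(p\int\bar\pi'\bar\rho\,dB\Big).$$
By Novikov's criterion applied conditionally, a stochastic exponential in $B$ has $\mathcal G_\infty$-conditional mean one whenever the quadratic variation of its logarithm is bounded by a finite $\mathcal G_\infty$-measurable variable. This proves the first claim and the identity in (10).

Set $d\hat W=dW-(z+p\rho'\bar\pi)dt$ and $d\hat B=dB-p\bar\rho'\bar\pi\,dt$. For a portfolio $\pi=\bar\pi+\zeta$, relative wealth is
$$\xi=X^\pi/X^{\bar\pi}=\mathcal E\Big(\int\zeta'(\rho\,d\hat W+\bar\rho\,d\hat B)\Big).$$
Define
$$K=\mathcal E\Big(p\int\zeta'\bar\rho\,d\hat B\Big),\qquad G=\mathcal E\Big(\frac p{1-\delta}\int\zeta'\rho\,d\hat W\Big).$$
Since $\frac p{1-\delta}-p=\gamma/\rho_*^2$, comparing logarithms yields
$$\xi^p=K\,G^{1-\delta}\exp\Big(-\frac{p\gamma}2\int\big(|\zeta|^2-|\rho'\zeta|^2/\rho_*^2\big)dt\Big).\tag{11}$$
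The integrand is nonnegative.

Suppose first that $|\zeta|_T$ is bounded. Since $\hat DK=D\,\mathcal E(p\int\pi'\bar\rho\,dB)$, the measure $\mu=\hat D_TK_T\cdot P$ has density $D_T$ on $\mathcal G_\infty$. Also, $\hat DKG$ is a positive local martingale, so $\int G_T\,d\mu\le1$. Note that $\delta>1$ if $p<0$ and $0<\delta<1$ if $p>0$. For $\mathcal G_T$-measurable $g>0$, (11) and Hölder's inequality give
$$\frac1pE[\hat D_T\xi_T^pg]\le\frac1p\int gG_T^{1-\delta}d\mu\le\frac1p\Big(\int g^{1/\delta}d\mu\Big)^\delta=\frac1pE[D_Tg^{1/\delta}]^\delta.\tag{12}$$

For general $\zeta$ and $p>0$, the inequality between the outer terms follows by stopping and Fatou's lemma. For $p<0$, take $g$ bounded and replace $\xi$ by $(1-\eta)\xi+\eta$, which is again a relative wealth. Stopping is then justified by dominated convergence, with a bound proportional to $\hat D_T$. Use $((1-\eta)\xi+\eta)^p\le(1-\eta)^p\xi^p$, let $\eta\downarrow0$, and remove the bound on $g$ by monotone convergence. The choice $g=e^{-V_T}$ proves (10).

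For equality, let $C=E[D_Te^{-V_T/\delta}]$. Martingale representation gives a $\mathbb G$-progressive $\alpha$ with $e^{-V_T/\delta}/C=\mathcal E(\int\alpha'd\hat W)_T$. Take
$$\zeta=\delta\rho\alpha/\gamma.\tag{13}$$
Then $G_T=e^{-V_T/\delta}/C$, and the integrand in (11) vanishes. Thus $E[(X_T^\pi)^p\mid\mathcal G_\infty]=C^\delta D_TG_T$, which has mean $C^\delta$. ∎

**Lemma 9.** *Let $f\ge0$ be a measurable functional on Wiener space that is $L$-Lipschitz along Cameron–Martin shifts. Set*
$$F(s)=-\frac1s\log E[e^{-sf^2/2}],\qquad F(0)=\tfrac12E[f^2].$$
*Then $(1+sL^2)F(s)$ is finite and nondecreasing on $\{s:1+sL^2>0\}$.*

*Proof.* Such an $f$ is square integrable and Malliavin differentiable, with derivative of norm at most $L$ [Bogachev (1998), Sections 4.5 and 5.11]. Assume first that $f$ is bounded, and put $\psi(s)=sF(s)$. Gross's (1975) inequality $\operatorname{Ent}(g^2)\le2E|\nabla g|^2$, applied to $g=e^{-sf^2/4}$, reads
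$$\psi-s\psi'\le s^2L^2\psi'.$$
Hence $\frac d{ds}[(s^{-1}+L^2)\psi]\ge0$ for $s\ne0$, and $F$ is continuous at zero. In general, apply this to $f\wedge j$ and let $j\to\infty$. Finiteness for $s<0$ follows from $F(0)<\infty$. ∎

**Proof of (1)–(3) and (6).** Apply Lemma 8 with $z=0$. Then
$$D=\mathcal E\Big(-q\int\theta'\rho\,dW\Big),\qquad V_T=\frac q2f^2,\qquad f=\big|(\theta,\sqrt{2\gamma r})\big|_T.$$
With $\psi(s)=-\log E[D_Te^{-sf^2/2}]$, the lemma gives
$$\gamma Tc_T^m=\frac{\psi(q)}q,\qquad \gamma Tc_T^*\le\frac{\psi(q/\delta)}{q/\delta}.\tag{14}$$
If $p<0$, then $0<q/\gamma\le q/\delta<q$. Since $\psi$ is nondecreasing, $c_T^*\le\delta c_T^m$, which is (2).

Further, $M_T^q=\hat D_Te^{-qf^2/(2\gamma)}$, so $\gamma Td_T=\psi(q/\gamma)/(q/\gamma)$. This gives the last inequality in (6). The middle one is the Hölder bound of Guasoni and Robertson (2012, Lemma 5).

Now let $x<1$ and $\Theta>0$. For each path $w$ in the invariant set of Definition 1, the map
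$$h\mapsto-q(\rho'\theta)\Big(w+\int_0^\cdot h\,dt\Big)$$
is a contraction of $L^2[0,T]$ with constant $x$. Let $h(w)$ be its fixed point, and put $S(w)=w+\int_0^\cdot h(w)dt$. Comparing fixed points shows that $S$ is $(1-x)^{-1}$-Lipschitz along Cameron–Martin shifts.

The Picard iterates are adapted, so $S(W)$ is an adapted solution of $dS=-q(\rho'\theta)(S)dt+dW$. The drift is almost surely square integrable along both $S(W)$ and $W$. Under this condition, the law of $S(W)$ is equivalent to Wiener measure with density $D_T$ [Liptser and Shiryaev (2001), Theorem 7.7]. Therefore
$$\psi(s)=-\log E[e^{-s(f\circ S)^2/2}],$$
and $f\circ S$ is Lipschitz with constant $L=\ell/(1-x)$.

For either sign of $p$, $q/\delta=q-q^2\rho_*^2<q$, and
$$1+qL^2/\delta=\frac\Theta{(1-x)^2}>0,\qquad 1+qL^2=\frac{\Theta+x^2}{(1-x)^2}.\tag{15}$$
Lemma 9, applied between $q/\delta$ and $q$, turns (14) into (1).

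If $p>0$, apply it between $q/\delta<0$ and $0$ instead. Since $|h|_T\le|q|\rho_*\,f\circ S$, one has $f\circ S\le f+x\,f\circ S$. Thus $E[(f\circ S)^2]\le E[f^2]/(1-x)^2<\infty$, and (3) follows. Sharpness is proved in Appendix C. ∎

**Proof of (4).** Write $\mathbf W=(W,B)$, $A=(\rho,\bar\rho)$ and $X^*=X^{\pi^*}$, so that $AA'=I$. Define $V$ by $(X_t^*)^pe^{V_t}=E[(X_T^*)^p\mid\mathcal F_t]$. It is an Itô process with $V_T=0$ and a diffusion coefficient $z=(z^W,z^B)$. Under $\hat P$,
$$d\mathbf W=d\hat{\mathbf W}+\beta\,dt,\qquad \beta=z+pA'\pi^*,$$
where $\hat{\mathbf W}$ is a Brownian motion.

Perturbing $X^*$ toward another wealth $X$ and using Fatou's lemma gives $\hat E[X_T/X_T^*]\le1$. For $X=X^{\theta+A\beta}$, the ratio $X^*/X$ is also a positive $\hat P$-local martingale. Jensen's inequality then forces $X=X^*$. Hence $\pi^*=\theta+A\beta$, that is,
$$\pi^*=(\theta+Az)/\gamma.$$
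By (9), $\frac12\|\pi^*\|^2=\hat E\log X_T^*$. This is finite for $p<0$, as $X^p\log X$ is bounded above. For $p>0$ it is finite because (3) applies to a slightly larger exponent.

Set $\mathcal H(\theta,z)=\frac12|z|^2-\frac q2|\theta+Az|^2$. The martingale property of $(X^*)^pe^V$ identifies the drift of $V$, and gives
$$V_0+\int_0^Tz'd\mathbf W-\int_0^T\mathcal H(\theta,z)\,dt=0.\tag{16}$$
Moreover, $\mathcal H_z=\beta$ and $\mathcal H_\theta=p\pi^*$.

Let $h=(h^W,h^B)$ be progressive with $|h|_T$ bounded. By Girsanov's theorem, (16) also holds along $\mathbf W+\eta\int h\,dt$, with the same constant $V_0$. Let $\Delta z$ and $\Delta\theta$ be the resulting changes, so that $|\Delta\theta|_T\le\eta\ell|h^W|_T$. Subtracting the two identities and expanding the quadratic form $\mathcal H$ yields
$$\int_0^T\Delta z'd\hat{\mathbf W}=\int_0^T\big(p\pi^{*\prime}\Delta\theta-\eta h'z-\eta h'\Delta z+\mathcal H(\Delta\theta,\Delta z)\big)dt.$$
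Since $q<1$, the matrix $I-qA'A$ is positive definite. By Young's inequality, there are constants $c,C>0$, independent of $\eta$, such that
$$\int_0^T\Delta z'd\hat{\mathbf W}-c|\Delta z|_T^2\ge\int_0^T(p\pi^{*\prime}\Delta\theta-\eta h'z)\,dt-C\eta^2.$$
By (9), the left side has nonpositive $\hat P$-mean.

Let $h$ vanish after a stopping time $\tau$ for which $|z1_{[0,\tau]}|_T$ is bounded. Take expectations, divide by $\eta$, and let $\eta\downarrow0$:
$$-\hat E\int_0^Th'z\,dt\le|p|\,\ell\,\|\pi^*\|\,\|h^W\|.$$
After localization, the choice $h=-(0,z^B)1_{[0,\tau]}$ gives $z^B=0$. The choice $h=-z1_{[0,\tau]}$ then gives $\|z\|\le|p|\ell\|\pi^*\|$. Since $\pi^*-\pi^m=\rho z^W/\gamma$, (4) follows. ∎

**Proof of Theorem 4.** Let $\mathcal A$ be the generator of $Y$, and write $v_j=\log\phi_j$ and $z_j=a'\nabla v_j$. The induction hypothesis is that $\phi_j\in C^2$, $\phi_j\ge1$, $c_j\ge0$, and
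$$\mathcal Av_j+H(z_j)\le pc_j.\tag{17}$$
It holds for $j=0$ because $H(0)\le0$.

Apply Lemma 8 with $z=z_j(Y)$. By Itô's formula and (17), $V_T\ge v_j(Y_T)-v_j(y_0)-pc_jT$. Thus (10) gives
$$\frac1{pT}\log u_j(T,y_0)\ge(1-\kappa)c_T^*+\kappa c_j-\frac{\kappa v_j(y_0)}{|p|T}.\tag{18}$$
As $\phi_j\ge1$, the left side is at most $c_T(\pi_j)\le c_T^*$. This proves the first estimate of the theorem. It also gives $c_{j+1}\ge0$ and
$$c^*-c_{j+1}\le\kappa(c^*-c_j)+\varepsilon c^*,$$
from which the second estimate follows.

It remains to construct $\phi_{j+1}$ and verify (17). Let $\mathcal L$ be the linear operator
$$\mathcal L\phi=\mathcal A\phi+p\pi_j'\rho a'\nabla\phi+p\big(r+\pi_j'\theta-\tfrac\gamma2|\pi_j|^2\big)\phi,$$
so that $e^{-v}\mathcal Le^v=\mathcal Av+H(\pi_j,a'\nabla v)$. By (8),
$$H(\pi_j,\kappa z_j)=\kappa H(z_j)+(1-\kappa)H(0)-\frac{1-\kappa}2\big(\kappa|z_j|^2-q|\rho z_j|^2\big)\le\kappa H(z_j).$$
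Hence $\mathcal L\phi_j^\kappa\le0$. If $c_{j+1}=0$, this and (8) complete the induction.

Let $c_{j+1}>0$, and denote by $w$ the integral in (5). It is finite at $y_0$, by (18) and the definition of $c_{j+1}$. Exhaust $\mathcal O$ by smooth, relatively compact domains $\mathcal O_i\ni y_0$. Let $(\lambda_i,h_i)$ be the principal Dirichlet eigenpair of $\mathcal L$ on $\mathcal O_i$, with $0<h_i\le1$. Then $u_j(t,y_0)\ge e^{\lambda_it}h_i(y_0)$, so $\lambda_i<pc_{j+1}$.

Consequently the integral $w_i$, killed on leaving $\mathcal O_i$, is the classical solution of $(\mathcal L-pc_{j+1})w_i=-\phi_j^\kappa$ with zero boundary values [Pinsky (1995), Chapter 3]. The $w_i$ increase to $w$. Their differences are nonnegative solutions of the homogeneous equation and are bounded at $y_0$. Harnack's inequality and interior Schauder estimates show that $w$ is finite, belongs to $C^2$, and solves the same equation on $\mathcal O$. Therefore
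$$(\mathcal L-pc_{j+1})\phi_{j+1}=\mathcal L\phi_j^\kappa\le0.$$
By (8), this implies (17) for $j+1$. ∎

## Appendix B: Proof of Section 2.3

In the market below, the risk premium disappears when recent shocks spell pseudorandom words, each followed by its seed. The optimal investor insures against these paths. An efficient rule recognizes each word only after it has ended.

By Håstad, Impagliazzo, Levin and Luby (1999), the hypothesis yields maps
$$\mathsf G:\{\pm1\}^N\to\{\pm1\}^{N^5-N^4},$$
computable in polynomial time, with the following property. Uniformly over circuits of any fixed polynomial size, the acceptance probabilities on $\mathsf G(s)$, with $s$ uniform, and on a uniform string differ by $o(1)$. By thresholding, the same holds for the means of circuits with outputs in $[-1,1]$.

**Step 1: the market.** Let $k=N^{16}$, $Y_0=0$, and
$$dY^1=-kY^1dt+dW^1,\qquad dY^j=k(Y^{j-1}-Y^j)dt+k^{-1}dW^j,\quad 2\le j\le k.$$
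With $g_j(t)=e^{-kt}(kt)^{j-1}/(j-1)!$,
$$Y_t^j=\int_0^tg_j(t-u)\,dW_u^1+\frac1k\sum_{i=2}^j\int_0^tg_{j-i+1}(t-u)\,dW_u^i.$$
The function $kg_j$ is a probability density with mean $j/k$ and variance at most $1/k$. The sum $g=\sum_{j\le k}g_j$ satisfies $g\le1$ and $\int g=1$. It follows that
$$\operatorname{Var}(e'Y_t)\le2|e|^2/k\quad(e\in\{0,\pm1\}^k),\qquad \operatorname{Var}(Y_t^j)\ge k^{-3}/4\quad(t\ge2).\tag{19}$$

For a seed $s$, form a word $\mathsf C(s)$ of length $N^{15}$. First list the bits of $\mathsf G(s)$, each in a run of $N^{10}$ copies. Then list the bits of $s$, each in a run of $N^{13}$ copies.

Given $y\in\mathbb R^k$ and an integer offset $0\le\nu<N^{15}$, drop the first $\nu$ entries of the list $y_k,\dots,y_1$, and take the next $N-1$ blocks of length $N^{15}$. Let $S_{\nu,i}(y)$, for $i\le N(N-1)$, be the sums of the entries over the positions of the seed runs. Their signs specify one seed per block. Let $e_\nu(y)\in\{0,\pm1\}^k$ carry the corresponding words on the blocks and vanish elsewhere.

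Fix a $C^2$ piecewise polynomial $\chi:\mathbb R\to[0,1]$ with rational coefficients, equal to zero on $(-\infty,0]$ and to one on $[1,\infty)$. With $\lambda=N^2-N^{3/2}$, set
$$\Lambda(y)=N^3\prod_\nu\Big(1-\chi\big(e_\nu(y)'y-\lambda\big)\prod_i\chi\big(4N|S_{\nu,i}(y)|-1\big)\Big).$$
The inner product over $i$ vanishes near the discontinuities of $e_\nu$. Hence $\Lambda$ has the properties in (ii), and $0\le\Lambda\le N^3$.

There are $k+1$ assets, with $\sigma=I$. Asset $0$ has noise $B^0$ and Sharpe ratio $\Lambda(Y)$. Asset $i\ge1$ has noise $\rho_*W^i+\sqrt{1-\rho_*^2}\,B^i$ and zero premium. Thus $\rho'\rho=\rho_*^2I$ and $\rho'\theta=0$.

**Step 2: the optimal rate.** Equality holds in (14), with $D=1$. For bounded measurable $\Phi$, the formula of Boué and Dupuis (1998) states that
$$-\log Ee^{-\Phi(W)}=\inf_hE\Big[\tfrac12|h|_T^2+\Phi\Big(W+\int h\,dt\Big)\Big],$$
where $h$ ranges over progressive processes. Writing $Y^h$ for the shifted state,
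$$\frac{|p|T}\delta c_T^*=\inf_hE\int_0^T\Big(\frac12|h_t|^2+\frac q{2\delta}\Lambda(Y_t^h)^2\Big)dt.\tag{20}$$

The vectors $e_\nu(y)$ take at most $k2^{N^2}$ values. Let $m_t$ be the maximum of $|e'Y_t|$ over them. By (19) and the Gaussian maximal inequality, $Em_t=O(N)$. Each of these vectors also satisfies
$$e'Y_t^h\le m_t+(1+1/k)(g*|h|)_t.$$
If $\Lambda(Y_t^h)<N^3$, the right side exceeds $\lambda$. Otherwise $\Lambda^2=N^6$. In both cases, for large $N$,
$$\frac q{2\delta}\Lambda(Y_t^h)^2+N^2(g*|h|)_t+N^2m_t\ge\frac{N^2\lambda}{1+1/k}=(1-o(1))N^4.$$
Now use $\int_0^Tg*|h|\,dt\le\int_0^T|h|\,dt$ and $\frac12|h|^2\ge N^2|h|-\frac12N^4$ in (20). Uniformly in $T$,
$$c_T^*\ge(1-o(1))\frac{\delta N^4}{2|p|}.\tag{21}$$

**Step 3: an unfavorable scenario.** Draw independent uniform seeds and concatenate their words. Let $\beta_t$ equal $N^2$ times the current symbol, with each symbol lasting $1/k$. Given the seeds, let $Q^\beta$ add the drift $\beta$ to $W^1$. Its relative entropy on $[0,T]$ is $N^4T/2$, and its Sharpe ratios are $\vartheta=(\Lambda(Y),\rho_*\beta,0,\dots,0)$.

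Jensen's inequality and (9), applied to $X^\pi/X^\vartheta$, give
$$c_T(\pi)\le\frac{N^4}{2|p|}+\frac1TE^{Q^\beta}\int_0^T\big(\pi'\vartheta-\tfrac12|\pi|^2\big)dt.$$
Let $\tilde\pi$ be $\pi^1$ truncated to $[-2N^2,2N^2]$. Then $\rho_*\beta\pi^1-\frac12(\pi^1)^2\le\rho_*\beta\tilde\pi$. Denoting by $\bar E$ the expectation that also averages over the seeds,
$$c_T(\pi)\le\frac{N^4}{2|p|}+\frac1T\int_0^T\bar E\big[\tfrac12\Lambda(Y_t)^2+\rho_*\beta_t\tilde\pi(t,Y_t)\big]dt.\tag{22}$$

**Step 4: the premium vanishes.** Fix $t\ge2$ and the seeds. The mean of $kY_t^j$ is $\int_0^tkg_j(u)\beta_{t-u}du$. By Chebyshev's inequality, it equals $\beta_{t-j/k}+O(1)$, unless $t-j/k$ is within $N^{-7}$ of an end of a run. Runs last at least $N^{-6}$, so these exceptions form a fraction $O(1/N)$ of each run. On them, the error is at most $2N^2$.

Take the offset $\nu$ aligned with the words. Each $S_{\nu,i}(Y_t)$ has mean $\pm N^{-1}(1-O(1/N))$, with the sign of the true seed bit, and variance at most $2N^{-3}$. For the vector $e$ of the true words, $e'Y_t$ has mean $N^2-O(N)$ and variance at most $2$.

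By Gaussian tail bounds, the factor of $\Lambda(Y_t)$ indexed by $\nu$ vanishes outside an event of probability $O(N^2e^{-cN})$, for some $c>0$. Thus $\bar E\Lambda(Y_t)^2=o(1)$, uniformly in $t\ge2$.

**Step 5: the drift cannot be predicted.** Let $\pi$ have size at most $N^m$. Fix $t\ge2$ in a run that carries bit $i$ of $\mathsf G(s)$. By linearity,
$$Y_t=U+\sum_l\mathsf G(s)_l\,a_l,$$
with deterministic vectors $a_l$ and a random vector $U$ independent of $s$. For a string $w$ of signs, set
$$\Phi(w)=w_i\,\bar E\Big[\tilde\pi\Big(t,U+\sum_lw_la_l\Big)\Big].$$
Flipping $w_i$ reverses a drift of size $N^2$ over a time of at most $N^{-6}$. It therefore changes the law of the state by at most $N^2N^{-3}=1/N$ in total variation. For uniform $w$, it follows that $|E\Phi(w)|\le2N$.

To transfer this bound to $\mathsf G(s)$, fix a value of $U$ and build a circuit $\mathcal C_U$. It stores $U$ and the $a_l$ to $d+N$ binary places, where $d$ is the precision in Definition 5. On input $w$, it computes the state, rounds it, and evaluates the circuit for $\pi^1(t,\cdot)$. It then truncates the answer to $[-2N^2,2N^2]$ and multiplies by $w_i/(2N^2)$. If $U\notin[-2,2]^k$, it returns zero. Its size is polynomial in $N$.

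For every $w$, the state has conditional means at most $N^2/k$ in absolute value, given the other seeds. By (19), it lies in $[-1,1]^k$ with probability $1-o(1)$, and then $U\in[-2,2]^k$. Its coordinates have densities bounded by $k^{3/2}$. Hence the stored precision changes a rounded coordinate with probability $O(k^{5/2}N^52^{-N})=o(1)$. Consequently,
$$\bar E\,\mathcal C_U(w)=\Phi(w)/(2N^2)+o(1)$$
uniformly in $w$. Applying the property of $\mathsf G$ to each $\mathcal C_U$ and averaging gives $E\Phi(\mathsf G(s))=o(N^2)$. Thus
$$\bar E[\beta_t\tilde\pi(t,Y_t)]=o(N^4),$$
uniformly over such $t$ and $\pi$.

**Step 6: conclusion.** Seed runs occupy at most a fraction $1/N$ of $[0,T]$ and contribute $O(N^3)$ to (22). The interval $[0,2]$ contributes $O(N^6/T)=O(N^3)$. Hence
$$c_T(\pi)\le(1+o(1))\frac{N^4}{2|p|}.$$
By (21), the upper limit in (iii) is at most $1/\delta$. For large $m$, the myopic portfolio has size at most $N^m$, and (2) gives the matching lower bound. ∎

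## Appendix C: Proofs of Section 4

**Proof of Proposition 7.** Equality holds in (14). Under $D_T\cdot P$, the Sharpe ratio is an Ornstein–Uhlenbeck process with speed $\tilde b=b(1-x)$, mean $\bar\theta=\theta_0/(1-x)$, and volatility $\tilde bL$, where $L=\ell/(1-x)$.

For $1+sL^2>0$, put $\omega=\sqrt{1+sL^2}$ and $v=(\omega-1)/(\tilde bL^2)$. Substitution shows that $\varphi(\theta)=\exp(-v\theta^2/2-v\bar\theta\theta/\omega)$ is an eigenfunction of the generator minus $s\theta^2/2$. Its eigenvalue is $-\Psi(s)$, where
$$\Psi(s)=\frac{s\bar\theta^2}{2(1+sL^2)}+\frac{\tilde b}2\big(\sqrt{1+sL^2}-1\big).$$
Under the associated change of measure, $\theta$ is an Ornstein–Uhlenbeck process with limiting variance $\tilde bL^2/(2\omega)$. The product of this variance and $v$ is less than one, so the mean of $1/\varphi(\theta_T)$ has a finite positive limit. Therefore $\psi(s)/T\to\Psi(s)$. By concavity, the derivatives converge as well.

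As $b\downarrow0$, the second term of $\Psi$ and its derivative vanish. By (14) and (15),
$$\frac{c_T^*}{c_T^m}\to\frac{1+qL^2}{1+qL^2/\delta}=1+\frac{x^2}\Theta.$$

Next take $s=q/\delta$. The optimal hedge is given by (13). On $\mathcal G_T$, the density of $\hat P$ with respect to $D_T\cdot P$ is $G_T=e^{\psi(s)-sf^2/2}$. Computing its relative entropy and the mean of $f^2$ gives
$$\tfrac12\|\alpha\|^2=\psi(s)-s\psi'(s),\qquad \tfrac12\|\theta\|^2=\psi'(s).$$
It follows that
$$\frac{\|\pi^*-\pi^m\|^2}{\|\pi^m\|^2}=\delta^2\rho_*^2\,\frac{\psi(s)-s\psi'(s)}{\psi'(s)}\to\delta^2\rho_*^2s^2L^2=\Big(\frac x{1-x}\Big)^2.$$
By the triangle inequality, the lower limit of $\|\pi^*-\pi^m\|/\|\pi^*\|$ is at least $x$. By (4), the limit equals $x$. ∎

**Sharpness in Theorems 2 and 3.** The case $\ell=0$ is trivial. Proposition 7 covers Theorem 3 and the first case of $\Gamma$.

In the other two cases, use (7) with a smaller predictability parameter. For $p<0$, let it increase to $1/(q\rho_*)$, so that $1+x^2/\Theta\to\delta$. For $p>0$, let it increase to the positive zero of $\Theta$, so that $1+x^2/\Theta\to\infty$. ∎
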